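\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{V^{\natural}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\odd}{odd}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Three twisted sectors of the Moonshine Module]
{An elementary approach to three twisted sectors of the Moonshine Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Li and Mason proved that the moonshine module $\V$ has a unique simple
$g$-twisted module when $g$ lies in one of the Monster classes $2A$, $2B$,
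$4A$, and they proved complete reducibility for $2A$. We give a short
algebraic proof, which yields complete reducibility of all weak twisted modules
in all three cases. It uses neither modular invariance nor the tensor product
theory of modules.

For existence we write down a nonzero linear form on the twisted Zhu algebra.
For uniqueness and complete reducibility we show that a space of intertwining
operators of dimension at most $2^{2n}$, where $n=2,3$ or $4$, contains $2^{2n}$
independent nonzero subspaces, one for each of $2^{2n}$ automorphisms.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to prove the main theorem of Dong, Li and Mason [DLM1] directly from
the construction of the moonshine module $V=\V$ in [FLM]. We use the language of
vertex operator algebras (VOAs) as in [FLM] and [FHL], and the names of [Cal]
for the conjugacy classes of the Monster $\M=\operatorname{Aut}V$.

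Let $g\in\M$. We say that $u\in V$ has \emph{$g$-exponent} $r$ if
$gu=e^{2\pi\ii r}u$ and $0\le r<1$. A \emph{weak $g$-twisted module} is a space
$M$ with fields $Y_M(u,x)=\sum_{j\in r+\Z}u_jx^{-j-1}$, for $u$ of $g$-exponent
$r$, which satisfy the vacuum axiom and the twisted Jacobi identity
[DLM4, \S3]. We assume no grading, so this includes the weak modules of [DLM1].
It is a \emph{$g$-twisted module} if it is also a direct sum of
finite-dimensional $L(0)$-eigenspaces, with the usual lower truncation.

\begin{main}\label{t1}
Suppose that $g\in\M$ belongs to one of the classes $2A$, $2B$, $4A$.

{\rm (i)} All simple weak $g$-twisted $\V$-modules are $g$-twisted modules.

{\rm (ii)} A simple $g$-twisted $\V$-module $\V(g)$ exists and is unique up to
isomorphism.

{\rm (iii)} Each weak $g$-twisted $\V$-module is a direct sum of copies of
$\V(g)$.
\end{main}

This is Theorem 1 of [DLM1], except that (iii) is stated there only for $2A$,
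and only for modules with finite-dimensional weight spaces.

For $g$ in $2A$, a few more lines show that the top level of $\V(g)$ has weight
$1/2$ and dimension $1$. The centralizer $C_\M(g)$ then acts linearly on
$\V(g)$, and we put
\[
Z(g,h,\tau)=\tr_{\V(g)}h\,q^{L(0)-1},\qquad
Z(1,h,\tau)=\tr_{\V}h\,q^{L(0)-1},\qquad q=e^{2\pi\ii\tau}.
\]
We also recover the second theorem of [DLM1].

\begin{main}\label{t2}
Let $g$ be in $2A$ and $h\in C_\M(g)$.

{\rm (i)} For $h$ of odd order, $Z(g,h,2\tau)=Z(1,gh,\tau)$.

{\rm (ii)} $Z(g,h,\tau)$ is a hauptmodul when $h$ has odd order, and when $g$ is
a power of $h$.
\end{main}

In Theorem \ref{t2} we simplify only the determination of the top level. The
passage from there to the traces is that of [DLM1], and still rests on modular
invariance and on Borcherds' theorem.

Several routes to Theorem \ref{t1} are known. In [DLM1], existence and uniqueness
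come from the modular invariance of twisted trace functions. That theory, in its
final form [DLM5], gives both for every $g\in\M$. Complete reducibility for every
$g$ follows from the regularity theorem of Carnahan and Miyamoto [CM]. The three
sectors have also been constructed explicitly: $2B$ by Huang [Hu], $2A$ by Lam
[La] and Yamauchi [Y], and $4A$ by Lam and Yamauchi [LY]. These constructions go
through the representation theory of $V_\Lambda^+$ or of code VOAs, and the last
one uses Huang's associativity theorem for intertwining operators.

Our proof of Theorem \ref{t1} uses none of these results. It does not use the
$C_2$ condition or the fact that $\V$ is holomorphic either. Apart from the
construction of $\V$ and standard formal identities, it needs two things: the
modules and fusion rules of the Virasoro VOA $L(\frac12,0)$, and the fact that a
simple module for the twisted Zhu algebra $A_g(V)$ gives a twisted $V$-module.

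There are two steps. In Section 3 we write down a linear form $\phi$ on $V$ and
check that it descends to a nonzero form on $A_g(V)$. The check involves only
two vectors of $V$ at a time, so no Jacobi identity has to be verified. In
Section 4 we treat $2^{2n}$ commuting automorphisms at once, all fixing a
subalgebra $L=L(\frac12,0)^{\otimes48}$. Their nonzero twisted modules all
contain the same simple $L$-module $N$, and so give intertwining operators of
type $\binom{N}{V\,N}$. Operators belonging to different automorphisms are
independent, while the fusion rules leave room for only $2^{2n}$ independent
operators. So each automorphism has just one, up to scalars, and the theorem
follows.

The use of a frame $L$ fixed by $g$, and of its fusion rules to prove (i), comes
from [DLM1]. Finding a distinguished $L$-submodule by means of fusion rules is
Dong's method in the untwisted case [D]. The codes $C,D$ of Section 2 and their
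duality are from [DGH] and [Mi]. The form $\phi$ is suggested by the
construction of twisted modules from simple currents [DLM2], and is evaluated
with the twisted vertex operator calculus of [FLM]. The independence argument is
Artin's for characters; a related separation of different twistings occurs in
[MT]. We have not found the existence proof or the count in the literature.

\section{The Leech lattice and Virasoro frames}

The VOA $V$ is simple [FLM] and has an invariant bilinear form with
$(\one,\one)=1$ [Li]. In a weak $g$-twisted module $M$, for $u$ of $g$-exponent
$r$, $v\in V$, $w\in M$ and a large integer $b$, one has [DLM4, \S3]
\begin{equation}\label{assoc}
(z+x)^{b+r}Y_M(u,z+x)Y_M(v,x)w=(x+z)^{b+r}Y_M(Y(u,z)v,x)w.
\end{equation}
For subspaces $W\subset V$ and $U\subset M$, let $W\cdot U$ be the span of the
$v_jw$ with $v\in W$, $w\in U$. We use two standard consequences of
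\eqref{assoc}. First, $V\cdot U$ is a submodule. Second, $W\cdot U\ne0$ if $W$
and $U$ are nonzero, because for $w\neq0$ the set $\{v: Y_M(v,x)w=0\}$ is a
proper ideal of $V$.

Recall from [FLM] that $V=V_\Lambda^+\oplus(V_\Lambda^T)^+$. Here $\Lambda$ is
the Leech lattice, and $V_\Lambda=\bigoplus_{\mu\in\Lambda}M(1)\otimes e^\mu$.
An element $a$ of the central extension $\hat\Lambda$ of $\Lambda$ by $\pm1$ has
an image $\bar a\in\Lambda$ and gives a vector $\iota(a)=\pm e^{\bar a}$. The
fixed points are taken under the lift $\theta$ of $-1$ with
$\theta a=(-1)^{(\bar a,\bar a)/2}a^{-1}$. The twisted space is
$V_\Lambda^T=M(1)(\theta)\otimes T$, where $T$ has weight $3/2$ and is a faithful
module for the extraspecial group
\[
Q=\hat\Lambda/\{\theta(a)a^{-1}\}\cong2^{1+24}_+,\qquad
Q/\{\pm1\}=\Lambda/2\Lambda .
\]
This group embeds in $\M$: the element $g_a$ defined by $a$ acts as
$(-1)^{(\bar a,\mu)}$ on $M(1)\otimes e^\mu$ and as $1\otimes a$ on $V_\Lambda^T$.

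Throughout, $n\in\{2,3,4\}$. If $\lambda=\bar a$ has norm
$(\lambda,\lambda)=2n$, then $g_a$ lies in $2A$, $4A$, $2B$ for $n=2,3,4$
respectively; its order is $2,4,2$ and its trace on $V_2$ is $4372,276,276$
(see [C], [Cal]). Conjugate automorphisms have equivalent categories of twisted
modules, so it suffices to treat one $g_a$ for each $n$. For $\lambda$ of norm
$2n$ we have
\begin{equation}\label{short}
|(\lambda,\mu)|\le(\mu,\mu)\qquad(\mu\in\Lambda),
\end{equation}
with strict inequality if $n\le3$ and $\mu\ne0,\pm\lambda$. Indeed, for
$\mu\ne0,\pm\lambda$ the vectors $\mu$ and $\lambda\pm\mu$ have norm at least
$4$, whence $2|(\lambda,\mu)|\le(\mu,\mu)+2n-4\le2(\mu,\mu)$.

Let $\alpha_1,\dots,\alpha_{24}\in\Lambda$ be orthogonal vectors of norm $4$,
spanning a sublattice $F$. Put $\mu_i=(\mu,\alpha_i)$. We regard subsets as
binary words, with symmetric difference as sum, and define a linear code
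\[
B=\{S\subset\{1,\dots,24\}:\alpha_S\in\Lambda\},\qquad
\alpha_S=\tfrac12\textstyle\sum_{i\in S}\alpha_i .
\]
Since $\Lambda$ is unimodular, $B^\perp$ consists of the sets
$\odd(\mu)=\{i:\mu_i\text{ is odd}\}$, $\mu\in\Lambda$.

\begin{lem}\label{frame}
The $\alpha_i$ can be chosen so that $B$ has a word $I$ of size $2n$ which
contains no words of $B$ other than $\emptyset$ and $I$.
\end{lem}

\begin{proof}
Use the standard coordinates [CS], in which the norm of $x$ is $x\cdot x/8$. A
vector with even entries lies in $\Lambda$ exactly when its entries
$\equiv2\pmod4$ occupy a Golay word and the sum of all entries is divisible by
$8$. Divide a dodecad into pairs $P_1,\dots,P_6$. Each of the $20$ unions of
three of these lies in at most one octad. So among the $66$ pairs outside the
dodecad there is one, $P_7$, which completes none of these unions to an octad.
Divide the remaining coordinates into pairs $P_8,\dots,P_{12}$, and let the
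$\alpha_i$ be the vectors $\alpha_j^\pm=(4,\pm4)$ supported on the $P_j$. For
$n=2,3,4$ let $I$ index
\[
\{\alpha_1^\pm,\alpha_2^\pm\},\qquad\{\alpha_1^+,\dots,\alpha_6^+\},\qquad
\{\alpha_1^-,\alpha_2^+,\dots,\alpha_6^+,\alpha_7^\pm\}.
\]
The half-sums $(4,0,4,0^{21})$, $(2^{12},0^{12})$, $(2,-2,2^{10},4,0^{11})$ lie
in $\Lambda$. As $\alpha_S$ has norm $|S|$, nonempty words have size at least
$4$. This settles $n=2,3$. If the claim failed for $n=4$, some word of size $4$
in $I$ would involve $\alpha_7^+$. If it involved $\alpha_7^-$ it would give a
Golay word of size $4$, and otherwise it would give one of the excluded octads.
\end{proof}

Fix such $\alpha_i$ and $I$. The $48$ vectors
\[
\omega_{2i-1},\ \omega_{2i}=\tfrac1{16}\alpha_i(-1)^2\one
\pm\tfrac14(e^{\alpha_i}+\theta e^{\alpha_i})
\]
sum to the conformal vector and generate $L\cong L(\frac12,0)^{\otimes48}$.
We quote the following facts about $L$ from [DMZ], [DLM3] and [DGH, \S\S2--3].

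\smallskip
(L1) Every weak $L$-module is a direct sum of simple modules
$L(h)=\bigotimes_jL(\frac12,h_j)$, where $h\in\{0,\frac12,\frac1{16}\}^{48}$.
We call $h$ the \emph{type}.

(L2) The fusion rules are computed in each coordinate from the commutative
product with unit $0$ and
$\frac12\times\frac12=0$, $\frac12\times\frac1{16}=\frac1{16}$,
$\frac1{16}\times\frac1{16}=0+\frac12$.

(L3) For $\mu\in\Lambda$, the $L$-module $V_{\mu+F}$ is a tensor product over
the $24$ pairs $\{2i-1,2i\}$. The $i$-th factor is
\[
(0,0)\oplus(\tfrac12,\tfrac12),\qquad(\tfrac12,0)\oplus(0,\tfrac12),\qquad
(\tfrac1{16},\tfrac1{16})
\]
for $\mu_i\equiv0$, $2$, $\pm1\pmod4$ respectively. A type occurring in
$V_\Lambda^T$ has exactly one entry $\frac1{16}$ in each pair.
\smallskip

By (L1), $V$ is a finite sum of simple $L$-modules. Moreover, if $g$ fixes $L$
pointwise, every weak $g$-twisted module is graded by nonnegative eigenvalues of
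$L(0)$. For a type $h$ put
\[
\wt h=\textstyle\sum_jh_j,\qquad c(h)=\{j:h_j=\tfrac12\},\qquad
d(h)=\{j:h_j=\tfrac1{16}\}.
\]

\begin{lem}\label{sign}
Let $g\in\M$ fix $L$ pointwise and let $M$ be a weak $g$-twisted module. Let
$W\subset V$ and $U\subset M$ be simple $L$-submodules of types $h$ and $k$,
with $g$ acting on $W$ as a scalar $\epsilon$. Every type $l$ in the nonzero
$L$-module $W\cdot U$ has $d(l)=d(h)+d(k)$. If $d(h)\cap d(k)=\emptyset$, then
\[
c(l)=(c(h)+c(k))\setminus d(l),\qquad
\epsilon=(-1)^{|c(h)\cap d(k)|+|c(k)\cap d(h)|}.
\]
\end{lem}

\begin{proof}
The restriction of $Y_M$ is an $L$-intertwining operator, so (L2) gives $d(l)$
and $c(l)$. In the disjoint case, $h_j+k_j-l_j$ equals $\frac12$ when
$\{h_j,k_j\}=\{\frac12,\frac1{16}\}$ and is an integer otherwise. On the other
hand $\wt h\in\Z$, and if $\epsilon=e^{2\pi\ii r}$ the modes of $W$ change
weights by elements of $\Z-r$. Hence $r\equiv\wt h+\wt k-\wt l\pmod\Z$.
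\end{proof}

Let $D$ be the set of all $d(h)$ with $h$ occurring in $V$, and $C$ the set of
all $c(h)$ with $h$ occurring in $V$ and $d(h)=\emptyset$. Lemma \ref{sign} with
$g=1$, $M=V$ shows that these are linear codes and that $D\subset C^\perp$. For
$S\subset\{1,\dots,24\}$ put $\hat S=\bigcup_{i\in S}\{2i-1,2i\}$.

\begin{lem}\label{codes}
{\rm (a)} $D=C^\perp$.

{\rm (b)} Counted with multiplicity, at most $2^{2n}$ simple summands $L(h)$ of
$V$ satisfy $d(h)=\emptyset$ and $c(h)\subset\hat I$.
\end{lem}

\begin{proof}
Fix $d_0\in D$ coming from $(V_\Lambda^T)^+$. It meets every pair once.

(a) Let $d\in C^\perp$. The vectors $\alpha_i(-1)\alpha_j(-1)\one$ show that $C$
contains the union of any two distinct pairs. So $d$ meets all pairs with the
same parity, and after adding $d_0$ if necessary we have $d=\hat J$. For
$S\in B$, the nonzero space $V_{\alpha_S+F}^+$ gives a word of $C$ which meets
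the $i$-th pair once exactly when $i\in S$. Thus $J\in B^\perp$, say
$J=\odd(\mu)$. The submodule $(1+\theta)V_{\mu+F}$ of $V$ now shows that
$d\in D$.

(b) By (L3) and Lemma \ref{frame}, these summands lie in
$V_F\oplus V_{\alpha_I+F}$. This space has $2^{2n+1}$ types supported on
$\hat I$, each with multiplicity one. Adding a fixed pair of $\hat I$ to $c(h)$
permutes these types and changes the parity of $|c(h)\cap d_0|$. Only the half
for which this parity is even can occur in $V$.
\end{proof}

\section{A linear form on $A_g(\V)$}

In this section $g=g_a$, where $\lambda=\bar a$ is any vector of norm $2n$. The
frame is not needed. Put $\beta=\lambda/2$ and
$E(z)=\exp\bigl(\sum_{k\ge1}\beta(-k)z^k/k\bigr)$, and define vectors
$\Phi_k\in V_\Lambda^+$ of weight $k$ by
\begin{equation}\label{Phi}
\Phi(z)=\sum_{k\ge0}\Phi_kz^k
=\frac{1+\theta}2\,E(z)\bigl(\one+\ii^nz^n\iota(a)\bigr).
\end{equation}
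Our linear form is
\begin{equation}\label{phi}
\phi(v)=(-1)^k(v,\Phi_k)\qquad(v\in V_k).
\end{equation}
The motivation is that $\V(g)$ ought to contain a combination of
$e^{\beta}$ and $e^{-\beta}$, and $\Phi(z)$ is the normalized operator product of
that vector with itself. The proof uses only \eqref{Phi}.

Write $y=1+z$; powers of $y$ are expanded in $z$. We only take components of
vertex operators between weight spaces, so we may set $x=1$ in $Y(v,x)$.

\begin{lem}\label{powers}
Let $u\in V_p$ have $g$-exponent $r$. The component of $Y(\Phi(z),1)u$ in
$V_{p'}$ is a finite sum $\sum_sw_sy^s$, where $w_s\in V_{p'}$,
\[
s\in\Z-r\qquad\text{and}\qquad-p\le s\le p'.
\]
\end{lem}

\begin{proof}
Let $X(x)=\sum_{k\ne0}\beta(-k)x^k/k$, with $k\in\Z$ on $V_\Lambda$ and
$k\in\Z+\frac12$ on $V_\Lambda^T$. In the normal ordered products which define
the vertex operators [FLM, Chapters 8 and 9], a factor $\beta(-k)$ contributes
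$\partial^{k-1}\beta(x)/(k-1)!$. By Taylor's formula, $E(z)$ therefore
contributes $e^{X(y)-X(1)}$ at $x=1$, together with $y^{\beta(0)}$ on
$V_\Lambda$.

\emph{The untwisted part.} Here $Y(\iota(a),1)=\no{e^{2X(1)}}\,a$, so
\begin{align*}
Y(E(z)\one,1)&=\no{e^{X(y)-X(1)}}\;y^{\beta(0)},\\
z^nY(E(z)\iota(a),1)&=(y-1)^n\,\no{e^{X(y)+X(1)}}\;a\,y^{\beta(0)}.
\end{align*}
These operators take $M(1)\otimes e^\mu$ to $M(1)\otimes e^\nu$, with $\nu=\mu$
and $\nu=\mu+\lambda$ respectively. The exponents of $y$ lie in
$(\beta,\mu)+\Z$, and $g=e^{-2\pi\ii(\beta,\mu)}$ on $M(1)\otimes e^\mu$. In
going from weight $p$ to weight $p'$, the annihilation operators have total
degree at most $p-\frac12(\mu,\mu)$ and the creation operators at most
$p'-\frac12(\nu,\nu)$. Since $(\beta,\lambda)=n$, in both cases
\[
-p+\tfrac12(\mu,\mu)+(\beta,\mu)\ \le\ s\ \le\
p'-\tfrac12(\nu,\nu)+(\beta,\nu).
\]
Now apply \eqref{short}. The terms obtained by applying $\theta$ are the same
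with $-\lambda$, $\theta a$ in place of $\lambda$, $a$.

\emph{The twisted part.} Here $Y(v,1)=Y_0(e^\Delta v,1)$, where $Y_0$ is the
normal ordered product, $Y_0(\iota(a),1)=2^{-2n}\,\no{e^{2X(1)}}\,a$, and
\[
\Delta=\sum_{j,k\ge0}\sum_{\xi}f_{jk}\,\xi(j)\xi(k),\qquad
f(x_1,x_2)=\sum_{j,k}f_{jk}x_1^jx_2^k
=-\log\frac{\sqrt{1+x_1}+\sqrt{1+x_2}}2,
\]
with $\xi$ running over an orthonormal basis of $\C\otimes\Lambda$ [FLM, \S9.2].
The vectors $E(z)\one$ and $E(z)\iota(a)$ are eigenvectors of each $\xi(j)$,
$j\ge0$, with eigenvalue $(\xi,\beta)(z^j\mp\delta_{j,0})$; the upper sign
belongs to the first. So $e^\Delta$ multiplies them by
\[
\exp\Bigl(\frac n2\bigl(f(z,z)\mp2f(z,0)\bigr)\Bigr)
=t^{-n}\Bigl(\frac{1+t^2}2\Bigr)^{\pm n},\qquad t=y^{1/4}.
\]
As $z=t^4-1$, and $a$ and $\theta a$ agree on $T$, we obtain
\begin{gather*}
Y(\Phi(z),1)=A_+(t)+\ii^n a\,A_-(t),\\
A_\pm(t)=\Bigl(\frac{t\pm t^{-1}}2\Bigr)^n\,\no{\cosh\bigl(X(y)\mp X(1)\bigr)}.
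\end{gather*}
The components of this operator are Laurent polynomials in $t$. Counting degrees
as before gives $-p+\frac32-\frac n4\le s\le p'-\frac32+\frac n4$, which is
within the stated range. Finally, the substitution $t\mapsto\ii t$ changes the
sign of $X(y)$, so $A_\pm(\ii t)=\ii^nA_\mp(t)$. Since $a^2=(-1)^n$ on $T$, it
multiplies $Y(\Phi(z),1)$ by $a^{-1}$. This means that
$e^{2\pi\ii s}=e^{-2\pi\ii r}$ whenever $w_s\ne0$.
\end{proof}

\begin{prop}\label{exist}
There is a nonzero weak $g$-twisted $V$-module.
\end{prop}

\begin{proof}
By definition [DLM4, \S2], $A_g(V)$ is the quotient of $V$ by the span of
\[
u\circ_gv=\Res_z\frac{y^{p-1+\delta+r}}{z^{1+\delta}}Y(u,z)v,
\]
where $u\in V_p$ has $g$-exponent $r$, $v\in V_{p'}$, and $\delta$ is $1$ for
$r=0$ and $0$ otherwise. It is a unital associative algebra, and each simple
$A_g(V)$-module is the top level of a weak $g$-twisted $V$-module
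[DLM4, \S\S6--7]. So it suffices to show $A_g(V)\ne0$. As $\phi(\one)=1$, this
will follow from $\phi(u\circ_gv)=0$.

For $w\in V_k$, invariance of the form and skew-symmetry give the first equality
below. The second follows from $Y(w,x)=x^{L(0)-k}Y(w,1)x^{-L(0)}$.
\begin{align*}
(Y(u,z)v,w)&=(-z^{-2})^p\bigl(e^{L(1)/z}v,\;Y(w,-1/z)e^{zL(1)}u\bigr)\\
&=(-1)^{p'+k}z^{k-p-p'}\bigl(e^{-L(1)}v,\;Y(w,1)e^{-L(1)}u\bigr).
\end{align*}
Taking $w=(-1)^k\Phi_k$ and summing over $k$,
\[
\phi(Y(u,z)v)=(-1)^{p'}z^{-p-p'}
\bigl(e^{-L(1)}v,\;Y(\Phi(z),1)e^{-L(1)}u\bigr).
\]
The operator $L(1)$ lowers weights and commutes with $g$. By Lemma \ref{powers},
the right side is thus a linear combination of terms $z^{-p-p'}y^s$ with
$s\in\Z-r$ and $-p\le s\le p'$. Hence $\phi(u\circ_gv)$ is a linear combination
of the numbers
\[
\Res_z\frac{(1+z)^m}{z^{p+p'+\delta+1}}=\binom m{p+p'+\delta},
\qquad m=s+p-1+\delta+r .
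\]
Each $m$ is an integer with $-1<m<p+p'+\delta$, so they all vanish.
\end{proof}

\section{Proof of Theorem 1}

Let $G$ be the set of all $g_a$ for which $\bar a$ is one of the $2^{2n}$ vectors
\begin{equation}\label{lambda}
\lambda=\tfrac12\textstyle\sum_{i\in I}\pm\alpha_i .
\end{equation}
These vectors lie in $\Lambda$ and have norm $2n$. Their inner products with
each other and with the $\alpha_i$ are even, so the elements of $G$ commute and
fix $L$ pointwise. Two of the vectors, whose signs differ on $S\subset I$, are
congruent modulo $2\Lambda$ exactly when $S\in B$, that is, when $S=\emptyset$ or
$S=I$. Each class modulo $2\Lambda$ has two lifts to $Q$. Therefore
\[
|G|=2^{2n}.
\]
If $g\in G$ and $W\subset V$ is a simple $L$-submodule of type $h$, then
\begin{equation}\label{action}
g|_W=(-1)^{|c(h)\cap\hat I|}\qquad\text{provided that }d(h)\cap\hat I=\emptyset .
\end{equation}
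Indeed, by (L3) such a type occurs only in those $V_{\mu+F}$ for which, for each
$i\in I$, $\mu_i$ is even and $\mu_i/2\equiv|c(h)\cap\{2i-1,2i\}|\pmod2$; and
$(\lambda,\mu)=\sum_{i\in I}\pm\mu_i/2$.

Let $N$ be the simple $L$-module whose type is $\frac1{16}$ on $\hat I$ and $0$
elsewhere.

\begin{lem}\label{contains}
For $g\in G$, every nonzero weak $g$-twisted module $M$ contains a copy of $N$.
\end{lem}

\begin{proof}
Let $k$ be a type in $M$. Compare Lemma \ref{sign} with \eqref{action} for the
types $h$ in $V$ with $d(h)=\emptyset$. This gives $d(k)+\hat I\in C^\perp=D$.
After applying a simple summand of $V$ with $d(h)=d(k)+\hat I$, we may
assume that $d(k)=\hat I$.

Now make the same comparison for all $h$ in $V$ with $d(h)\cap\hat I=\emptyset$.
It shows that $c(k)$ is orthogonal to every word of $D=C^\perp$ disjoint from
$\hat I$. By linear algebra, $c(k)$ is the sum of a word $c\in C$ and a subset of
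$\hat I$. Applying the summand of $V$ with $c(h)=c$ and $d(h)=\emptyset$ produces
$N$.
\end{proof}

Let $\mathcal I$ be the space of $L$-intertwining operators of type
$\binom N{V\,N}$. For $g\in G$, let $\mathcal I_g\subset\mathcal I$ be the span of
the operators $\rho\,Y_M(\cdot,x)\,\jmath$, where $M$ is any weak $g$-twisted
module and $\jmath:N\to M$, $\rho:M\to N$ are any $L$-homomorphisms.

\begin{lem}\label{direct}
The sum of the subspaces $\mathcal I_g$, $g\in G$, is direct.
\end{lem}

\begin{proof}
Let $\mathcal P_g$ be the space of linear forms $\psi$ on $V$ such that
\[
\psi(Y(u,z)v)\in(1+z)^{-r}\,\C(z)
\]
for all homogeneous $u,v$ with $u$ of $g$-exponent $r$. Every matrix coefficient
$\psi(v)=\langle w',\rho\,Y_M(v,1)\,\jmath w\rangle$, with $w\in N$ and $w'\in N'$
homogeneous, lies in $\mathcal P_g$. To see this, apply $\langle w',\rho\,\cdot\rangle$
to \eqref{assoc} for the vector $\jmath w$. The powers of $z$ are integers. They
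are bounded above on the left, since the weights of $M$ are nonnegative, and
bounded below on the right. So $(1+z)^{b+r}\psi(Y(u,z)v)$ is a Laurent
polynomial.

It is therefore enough to show that the $\mathcal P_g$ are independent. Otherwise
take a shortest relation $\psi_1+\dots+\psi_m=0$, with
$0\ne\psi_j\in\mathcal P_{g_j}$ and distinct $g_j\in G$. Choose a homogeneous
common eigenvector $u$ of $G$ with $g_1u\ne g_2u$. The series $(1+z)^{-r}$ for
$r=0,\frac14,\frac12,\frac34$ are linearly independent over $\C(z)$. Hence the
sum of those $\psi_j$ with $g_ju=g_1u$ vanishes on $(\C u)\cdot V$. This space is
stable under $L(-1)$, so by skew-symmetry it contains $V\cdot\C u=V$. We have
found a shorter relation, a contradiction.
\end{proof}

Now we count. By (L2), a summand $L(h)$ of $V$ contributes one dimension to
$\mathcal I$ if $d(h)=\emptyset$ and $c(h)\subset\hat I$, and nothing otherwise.
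So Lemma \ref{codes}(b) gives
\[
\dim\mathcal I\le2^{2n}=|G|.
\]
By Proposition \ref{exist}, Lemma \ref{contains} and (L1), each $\mathcal I_g$
contains an operator $\mathcal Y_g$ formed with $\rho\jmath=1$, so that
$\mathcal Y_g(\one,x)=1$. Lemma \ref{direct} forces
$\mathcal I_g=\C\mathcal Y_g$. Evaluating at $\one$ to find the scalar, we get
\begin{equation}\label{rigid}
\rho\,Y_M(\cdot,x)\,\jmath=(\rho\jmath)\,\mathcal Y_g
\end{equation}
for every weak $g$-twisted module $M$ and all $\rho,\jmath$.

Fix $g\in G$ and a weak $g$-twisted module $M$, and let $U\subset M$ be a copy
of $N$. By \eqref{rigid}, an $L$-homomorphism $M\to N$ which kills $U$ also kills
$V\cdot U$. So \emph{$U$ is the only copy of $N$ in $V\cdot U$}. By Lemma
\ref{contains}, every nonzero submodule of $V\cdot U$ contains $U$. Thus
\emph{$V\cdot U$ is simple}.

The quotient of $M$ by the sum of all these simple submodules contains no copy
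of $N$, and is therefore zero. This proves complete reducibility. With
Proposition \ref{exist}, it also shows that a simple weak module exists.

If $M_1$ and $M_2$ are simple, choose a diagonal copy $U$ of $N$ in
$M_1\oplus M_2$. The simple module $V\cdot U$ has nonzero projections to both
summands, so $M_1\cong M_2$.

Finally, let $M$ be simple and let $\jmath:N\to M$ be an embedding. Since
$M=V\cdot\jmath N$, the map $\rho\mapsto\rho\,Y_M(\cdot,x)\,\jmath$ embeds
$\Hom_L(M,L(l))$ in the space of intertwining operators of type
$\binom{L(l)}{V\,N}$. This space is finite-dimensional by (L2). So $M$ is a
finite sum of simple $L$-modules, and hence a $g$-twisted module. Theorem
\ref{t1} is proved. \qed

\section{Top levels of $\V(2A)$ and $\V(4A)$}

The next result is due to [DLM1] for $2A$ and to [LY] for $4A$.

\begin{prop}\label{top}
The top levels of $\V(2A)$ and $\V(4A)$ are one-dimensional, of weights $1/2$
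and $3/4$ respectively.
\end{prop}

\begin{proof}
Let $n\le3$ and $g\in G$. We know that $\V(g)=V\cdot N$ contains $N$ once, and
the top level of $N$ is a line of weight $n/4$. Let $l$ be a type in
$L(h)\cdot N$, where $L(h)\subset V$, and suppose that $\wt l\le n/4$. We must
show that $L(l)\cong N$.

If $h$ occurred in $V_\Lambda^T$, then $d(l)=d(h)+\hat I$ would have size $24$ and
$\wt l\ge3/2$. So $h$ occurs in some $V_{\mu+F}$, where we may take all
$|\mu_i|\le2$. Choose $\lambda$ as in \eqref{lambda} with all
$\lambda_i\mu_i\ge0$, and put $\nu=\mu-\lambda/2$. The $i$-th pair contributes at
least $\nu_i^2/8$ to $\wt l$. For $i\notin I$ this is (L3). For $i\in I$, either
$\mu_i$ is odd and $\nu_i=0$, or $\mu_i$ is even, $\nu_i=\pm1$ and the pair of
$l$ is $(\frac1{16},\frac1{16})$. Therefore
\[
\frac n4\ge\wt l\ge\frac{(\nu,\nu)}2=\frac n4+\frac{(\mu,\mu)-(\lambda,\mu)}2 .
\]
The strict form of \eqref{short} gives $\mu=0$ or $\mu=\lambda$. Then
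$d(h)=\emptyset$, so $d(l)=\hat I$, and $\wt l\le n/4$ forces $c(l)=\emptyset$.
\end{proof}

\section{Proof of Theorem 2}

Let $g$ be in $2A$. By uniqueness and Schur's lemma, each $h\in C_\M(g)$ is
implemented on $\V(g)$ by a graded operator, unique up to a scalar. Requiring it
to fix the one-dimensional top level gives a linear action of $C_\M(g)$. This
group is the double cover of the Baby Monster and is perfect [Cal], so there is
no other linear lift, and the action is the one used in [DLM1]. In particular
\begin{equation}\label{lead}
Z(g,h,\tau)=q^{-1/2}+\cdots .
\end{equation}

From here we follow [DLM1], using two published theorems. The first is modular
invariance for cyclic groups [DLM5]. For $k\in\M$ and
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$
with $k^c=g$, it gives a constant $\sigma$ such that
\begin{equation}\label{modular}
Z(1,k,\gamma\tau)=\sigma Z(g,k^d,\tau).
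\end{equation}
The second is Borcherds' theorem [B] that $Z(1,k,\tau)$ is the normalized
hauptmodul of the group assigned to $k$ in [CN].

Let $h$ have odd order $m$. Then $gh$ has order $2m$ and $(gh)^m=g$. In Table 2 of
[CN], the classes of order $2m$ with $m$-th power in $2A$ carry the symbols
$2m+$, $2m+2$ or $30+2,15,30$. All these groups contain the Atkin--Lehner
involution $\left(\begin{smallmatrix}2&1\\2m&m+1\end{smallmatrix}\right)$. It
sends $\tau$ to $\gamma(2\tau)$, where
$\gamma=\left(\begin{smallmatrix}1&1\\m&m+1\end{smallmatrix}\right)$. So
\[
Z(1,gh,\tau)=Z(1,gh,\gamma(2\tau))=\sigma Z(g,h,2\tau),
\]
and \eqref{lead} gives $\sigma=1$. This proves (i) and the first case of (ii).

If $g=h^c$, apply \eqref{modular} with $k=h$ and
$\gamma=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. Then
$Z(g,h,\tau)$ is a nonzero multiple of $Z(1,h,\gamma\tau)$, which is a hauptmodul
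for a conjugate of the group assigned to $h$. \qed

\section{Final comments}

For $g$ in $4A$, the last section of [DLM1] determines the character of $\V(g)$
up to a constant factor, which is conjectured there to be $1$. The factor is the
dimension of the top level. So Proposition \ref{top} gives a short proof of this
value, which also follows from [LY].

Our method is tied to the group $Q$, because the series \eqref{Phi} is built from
a vector of the Leech lattice. It covers exactly the three classes of [DLM1],
and for the other classes of $\M$ it does not replace [DLM5] and [CM].

\end{document}
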